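\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Synchronization on Ramanujan Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the degrees in which the Ramanujan property forces a network of identical Kuramoto oscillators to synchronize. Every non-bipartite $d$-regular Ramanujan graph is globally synchronizing if and only if $d\ge 35$. For bipartite Ramanujan graphs no degree suffices: there are infinitely many counterexamples for every $d\ge3$. We also show that the best constant in the theorem that expanders synchronize is $1/3$. The obstructions are stable equilibria pulled back from small networks along graph fibrations.
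\end{abstract}

\section{Introduction}

A network of identical oscillators with attractive coupling always has a stable state in which all phases agree. It may have others. A long ring carries stable twisted states, while a complete graph carries none. One would like to know how well connected a network must be before synchrony is the only outcome. For regular graphs connectivity is usually measured by the spectrum, and by this measure Ramanujan graphs are asymptotically the best. So a basic question is whether Ramanujan graphs synchronize.

Abdalla, Bandeira, Kassabov, Souza, Strogatz and Townsend~\cite{ABKSST} proved that a $d$-regular graph is globally synchronizing (q.v.\ Definition~\ref{def:sync}) if all its eigenvalues but the largest have modulus at most $0.0816\,d$. This covers non-bipartite Ramanujan graphs and random regular graphs of degree $d\ge600$. McRae~\cite{McRae}, building on work of Rakoto Endor and Waldspurger~\cite{REW}, gave a criterion that allows any constant below $1/3$, and hence any $d\ge35$. He showed that the criterion is optimal as a bound on the condition number of the Laplacian. His extremal graphs are dense rings with second eigenvalue about $0.39\,d$, so they decide neither the best constant nor the best degree. At the other end, stable patterns on cubic graphs were studied by DeVille and Ermentrout~\cite{DE}. Carvallo, Groisman and Mitsche~\cite{CGM} and Colbrook and Stepaniants~\cite{CS} have recently shown that a random cubic graph has one with high probability.

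In this paper we close the gap for Ramanujan graphs. Our main result, Theorem~\ref{thm:main}, says that
\begin{itemize}\itemsep=0pt
\item for every $d$ with $3\le d\le34$ some non-bipartite $d$-regular Ramanujan graph is not globally synchronizing, so the threshold is exactly $35$;
\item for every $d\ge3$ infinitely many bipartite $d$-regular Ramanujan graphs are not globally synchronizing;
\item if the nontrivial spectrum is only known to lie in $[\beta d,\alpha d]$, then synchronization is guaranteed when $2\alpha-\beta<1$ and can fail when $2\alpha-\beta>1$.
\end{itemize}
The positive statements here are McRae's. The matching negative ones are our contribution.

Our tool is the theorem of DeVille and Lerman~\cite{DL} that a fibration of graphs induces a map of network dynamical systems. We apply it twice to the same fibration $G\to B$. For the Kuramoto system it carries an equilibrium of $B$ to an equilibrium of $G$. For the linear system given by the adjacency matrix it splits the spectrum of $G$ into the spectrum of $B$ and a remainder. So the equilibrium can be designed on a small base, and the expansion supplied afterwards by the choice of $G$. Enlarging nodes to clusters is a familiar device in the study of dense Kuramoto networks; see Canale~\cite{Canale}, Townsend, Stillman and Strogatz~\cite{TSS} and O'Keeffe~\cite{OK}. There one has to control the minimum degree, whereas we have to control every eigenvalue.

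It may seem surprising that a graph of large degree with an optimal spectral gap can support a pattern at all. Here is the reason. Divide one side of a bipartite graph into two clusters with phases $0$ and $\pi$, and the other side into two clusters with phases $\pm\pi/2$. If every node has equally many neighbors in the two opposite clusters, the graph fibers over a square and the phases are in equilibrium. This costs nothing spectrally, since the square contributes only the eigenvalues $d,0,0,-d$. However, every edge spans a right angle, so the linearization vanishes. Degenerate square states of this kind are well known in the dense setting~\cite{KST,TSS}. We make the state stable by adding nodes that brace the square. They form a fraction $O(1/d)$ of the network, which is few enough to keep the Ramanujan bound.

In Section~\ref{sec:def} we define stable patterns and fibrations, collect the facts about coverings that we need, and recall the spectral criterion. In Section~\ref{sec:main} we construct the graphs and prove Theorem~\ref{thm:main}. Two examples conclude the paper.

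\section{Definitions and constructions}\label{sec:def}

\subsection{Oscillators on graphs}

\begin{Definition}
A {\it network} is a finite set of nodes together with a matrix $A$ of nonnegative integers. We read $A_{vu}$ as the number of inputs that $v$ receives from $u$. A network is a {\it graph} if $A$ is symmetric with zero diagonal. A graph is {\it simple} if all entries of $A$ are $0$ or $1$. The eigenvalues of a network are those of $A$.
\end{Definition}

\begin{Notation}
Throughout the paper $d\ge3$ and $R_d:=2\sqrt{d-1}$. A {\it Ramanujan graph} is a connected simple $d$-regular graph whose eigenvalues other than $\pm d$ lie in $[-R_d,R_d]$. The eigenvalue $-d$ occurs exactly when the graph is bipartite.
\end{Notation}

\begin{Definition}\label{def:sync}
The {\it Kuramoto system} of a network is
\begin{gather}\label{eq:K}
\dot\theta_v=\sum_u A_{vu}\sin(\theta_u-\theta_v),\qquad \theta_v\in\mathbb{R}/2\pi\Z.
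\end{gather}
A state is {\it synchronous} if all its phases agree. A graph is {\it globally synchronizing} if almost every trajectory of~\eqref{eq:K} converges to a synchronous state.
\end{Definition}

On a graph the system~\eqref{eq:K} is the negative gradient flow of the energy $\sum_{uv}(1-\cos(\theta_u-\theta_v))$. Here and below $\sum_{uv}$ runs over the edges, with multiplicity. The Hessian at $\theta$ is the quadratic form
\begin{gather*}
Q_\theta(f)=\sum_{uv}\cos(\theta_u-\theta_v)\,(f_u-f_v)^2.
\end{gather*}

\begin{Definition}
A {\it stable pattern} on a graph is an equilibrium $\theta$ which is not synchronous and satisfies $Q_\theta(f)>0$ for all nonconstant real $f$.
\end{Definition}

Modulo the common rotation of all phases, a stable pattern is a hyperbolic sink. Its basin is open and nonempty, so a graph with a stable pattern is not globally synchronizing.

\begin{Definition}
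An edge $uv$ is {\it acute} for a state $\theta$ if $\cos(\theta_u-\theta_v)>0$. An equilibrium is {\it braced} if it is not synchronous, $\cos(\theta_u-\theta_v)\ge0$ on every edge, and the acute edges form a connected spanning subgraph.
\end{Definition}

The following observation is standard (cf.~\cite{DE}).

\begin{Lemma}\label{lem:braced}
A braced equilibrium is a stable pattern.
\end{Lemma}

\begin{proof}
All terms of $Q_\theta(f)$ are nonnegative. If they all vanish, then $f$ is constant along acute edges, and hence constant.
\end{proof}

\begin{Example}\label{ex:prism}
The prism over an $n$-gon consists of two copies of the cycle $\Z_n$ with corresponding nodes joined. It is cubic, with eigenvalues $2\cos(2\pi k/n)\pm1$. Give both copies of $a\in\Z_n$ the phase $2\pi a/n$. This is an equilibrium, and for $n\ge5$ all edges are acute~\cite{DE}. The pentagonal prism is a non-bipartite Ramanujan graph, and the hexagonal prism is a bipartite one.
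\end{Example}

\subsection{Fibrations}

\begin{Definition}
Let $G$ and $B$ be networks with matrices $A$ and $A'$. A surjection $\varphi$ from the nodes of $G$ to the nodes of $B$ is a {\it fibration} if
\begin{gather*}
\sum_{u\in\varphi^{-1}(b)}A_{vu}=A'_{\varphi(v)b}
\end{gather*}
for all nodes $v$ of $G$ and $b$ of $B$. For a function $x$ on the nodes of $B$ we write $\varphi^*x:=x\circ\varphi$.
\end{Definition}

These are the maps on nodes that underlie surjective graph fibrations in the sense of Boldi and Vigna~\cite{BV}. The next lemma is the case of the main theorem of~\cite{DL} that we use.

\begin{Lemma}\label{lem:fib}
If $\varphi\colon G\to B$ is a fibration, then $\varphi^*$ takes trajectories of the Kuramoto system of $B$ to trajectories of the Kuramoto system of $G$. Moreover $A\varphi^*=\varphi^*A'$.
\end{Lemma}

\begin{proof}
For any function $h$ of two variables, grouping the inputs of $v$ by fibers gives
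\begin{gather*}
\sum_uA_{vu}\,h(x_{\varphi(v)},x_{\varphi(u)})=\sum_bA'_{\varphi(v)b}\,h(x_{\varphi(v)},x_b).
\end{gather*}
Take $h(x,y)=\sin(y-x)$ for the first claim and $h(x,y)=y$ for the second.
\end{proof}

\begin{Notation}
Suppose $G$ is a graph. The image of $\varphi^*$ is invariant under the symmetric matrix $A$, and therefore so is its orthogonal complement. The complement consists of the functions that sum to zero on each fiber. We call these functions, and the eigenvalues of $A$ on them, {\it new}. The spectrum of $G$ consists of the spectrum of $B$ and the new eigenvalues.
\end{Notation}

\subsection{Coverings with small new eigenvalues}

An {\it $r$-fold covering} of a graph replaces each node by $r$ nodes and each edge by a perfect matching between the two fibers. The projection is a fibration. A covering of a simple graph is simple. A covering of a bipartite graph is bipartite, and its new eigenvalues are symmetric about zero.

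A $2$-fold covering is described by a {\it signing}, which gives an edge the sign $-1$ if its matching exchanges the two sheets and $+1$ otherwise. The new eigenvalues are those of the signed adjacency matrix~\cite{BL}. A cycle is {\it negative} if the product of its signs is $-1$.

We use three published results.

\begin{Theorem}\label{thm:cited}
Let $G$ be a connected simple graph with all degrees at most $d$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] {\rm(Marcus, Spielman and Srivastava~\cite[Theorems~4.4 and~5.2]{MSS}.)} For any ordering of the edges, the characteristic polynomials of the signings of $G$ form an interlacing family. Consequently, if the signs of some edges are fixed and the others are chosen independently and uniformly, then for some outcome the largest eigenvalue is at most the largest real root of the expected characteristic polynomial.
\item[$(b)$] {\rm(Hall, Puder and Sawin~\cite{HPS}.)} For every $r$ there is an $r$-fold covering of $G$ whose new eigenvalues are at most $R_d$.
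\item[$(c)$] {\rm(Bordenave and Collins~\cite{BC}.)} Put real weights on the edges of $G$ and lift them to a uniformly random $r$-fold covering. As $r\to\infty$, the norm of the weighted adjacency matrix on new functions converges in probability to the norm of the weighted adjacency operator of the universal covering tree.
\end{enumerate}
\end{Theorem}

The pullback of a braced equilibrium to a connected covering need not be braced, because the acute subgraph may fall apart. We therefore need a little more control over the signing than is stated in~\cite{MSS}.

\begin{Lemma}\label{lem:sign}
Let $G$ be a connected simple bipartite graph with all degrees at most $d$, and let $C$ be a cycle in $G$. There is a signing for which $C$ is negative and all new eigenvalues lie in $[-R_d,R_d]$.
\end{Lemma}

\begin{proof}
Fix signs on $C$ with product $-1$ and choose the others at random. Expand the characteristic polynomial as a sum over permutations. Any cycle of $G$ other than $C$ contains an edge with a random sign, so every term that uses such a cycle has mean zero. Each of the two orientations of $C$ contributes the factor $-(-1)=1$. Hence the expected characteristic polynomial is
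\begin{gather*}
\mu_G(x)+2\mu_{G-C}(x).
\end{gather*}
Here $\mu$ denotes the matching polynomial, and $G-C$ is obtained by deleting the nodes of $C$. Both matching polynomials are monic, and by the theorem of Heilmann and Lieb~\cite{HL} their roots lie in $[-R_d,R_d]$. So the sum is positive for $x>R_d$. Theorem~\ref{thm:cited}$(a)$ gives the upper bound on the new eigenvalues, and the lower bound follows by symmetry.
\end{proof}

\begin{Proposition}\label{prop:tower}
Suppose a bipartite $d$-regular Ramanujan graph has a braced equilibrium whose acute subgraph contains a cycle. Then there are infinitely many bipartite $d$-regular Ramanujan graphs with a stable pattern.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:sign} to a cycle $C$ of acute edges. The resulting covering is again a bipartite Ramanujan graph. By Lemma~\ref{lem:fib} the equilibrium pulls back, with the same phase differences. The acute subgraph of the covering is the preimage of the original one. It is connected, because a lift of $C$ joins the two points of a fiber. It contains a cycle, namely the preimage of $C$. So the covering satisfies the hypothesis and we may iterate. Lemma~\ref{lem:braced} finishes the proof.
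\end{proof}

\subsection{The spectral criterion}

The following is the case of McRae's criterion~\cite{McRae} that we need. We include a short proof for completeness.

\begin{Proposition}[McRae]\label{prop:criterion}
Let $G$ be a connected graph with Laplacian $L$. Suppose the nonzero eigenvalues of $L$ lie in $[a,b]$ with $b<2a$. Then $G$ is globally synchronizing.
\end{Proposition}

\begin{proof}
Let $\theta$ be an equilibrium with $Q_\theta\ge0$, and put $z_v=e^{i\theta_v}$. Products of functions are taken pointwise. After a rotation, the mean $\rho$ of $z$ is real. The equilibrium equations say that $(Lz)_v=\Lambda_vz_v$ with $\Lambda_v$ real. Since $Lz$ sums to zero,
\begin{gather*}
\langle z^2,Lz\rangle=\sum_v\Lambda_v\bar z_v=0.
\end{gather*}
Writing $\delta=\theta_u-\theta_v$ on the edge $uv$, we also have
\begin{gather*}
\langle z^2,Lz^2\rangle-2\langle z,Lz\rangle=4\sum_{uv}\cos\delta\,(1-\cos\delta)=2Q_\theta(\cos\theta)+2Q_\theta(\sin\theta)\ge0.
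\end{gather*}
Put $w=z-\rho$ and $y=zw=z^2-\rho z$. Then $w$ has mean zero and $\|y\|=\|w\|$. Hence
\begin{gather*}
b\|w\|^2\ge\langle y,Ly\rangle=\langle z^2,Lz^2\rangle+\rho^2\langle z,Lz\rangle\ge2\langle w,Lw\rangle\ge2a\|w\|^2.
\end{gather*}
So $w=0$ and $\theta$ is synchronous.

Thus every other equilibrium has an unstable direction. By the center-stable manifold theorem~\cite{Shub} it has an open neighborhood such that the points which never leave this neighborhood form a null set. Countably many such neighborhoods cover all the non-synchronous equilibria. Since the flow preserves null sets, the points converging to these equilibria form a null set. Finally, every trajectory of an analytic gradient flow on a torus converges to an equilibrium~\cite{Loj}.
\end{proof}

\section{Stable patterns from fibrations}\label{sec:main}

We begin with graphs that fiber over a weighted ring. The equilibria on the ring are the twisted states of Wiley, Strogatz and Girvan~\cite{WSG}, whose stability is read off by Fourier analysis.

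\begin{Notation}
Fix integers $n\ge5$ and $m\ge1$, and integers $w_1,\dots,w_\ell\in[0,m]$ with $\ell<n/2$. Set
\begin{gather*}
\nu_k:=2\sum_{j=1}^{\ell} w_j\cos\frac{2\pi jk}{n},\qquad c:=2\sum_{j=1}^{\ell}\min(w_j,m-w_j).
\end{gather*}
\end{Notation}

\begin{Lemma}\label{lem:ring}
Let $d=\nu_0+s$, where $0\le s<m$ and $sm$ is even. Suppose that
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\nu_1>c$, and $\nu_1>\nu_k$ for $2\le k\le n/2$;
\item[$(ii)$] $2\nu_1>\nu_0+\nu_2$;
\item[$(iii)$] $|s+\nu_k|\le R_d$ for $1\le k\le n/2$.
\end{enumerate}
Then there is a non-bipartite $d$-regular Ramanujan graph on $nm$ nodes with a stable pattern.
\end{Lemma}

\begin{proof}
Choose sets $S_j\subset\Z_m$ with $|S_j|=w_j$. By the assumptions on $s$ we may also choose $S_0\subset\Z_m\setminus\{0\}$ with $S_0=-S_0$ and $|S_0|=s$. Let $G$ be the Cayley graph of $\Z_n\times\Z_m$ with connection set
\begin{gather*}
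S=(\{0\}\times S_0)\cup\bigcup_{j=1}^\ell\pm(\{j\}\times S_j).
\end{gather*}
It is simple and $d$-regular. The projection to $\Z_n$ is a fibration onto the network in which $a$ receives $s$ inputs from itself and $w_j$ inputs from each of $a\pm j$.

The eigenvectors of $G$ are the characters $(k,\chi)$, where $k\in\Z_n$ and $\chi$ is a character of $\Z_m$. Denote the eigenvalues by $\lambda(k,\chi)$. Those of the base are $\lambda(k,1)=s+\nu_k$. If $\chi\ne1$, its sums over $S_j$ and over the complement of $S_j$ are opposite, so they have modulus at most $\min(w_j,m-w_j)$. Hence the new eigenvalues satisfy
\begin{gather}\label{eq:new}
|\lambda(k,\chi)|\le s+c<s+\nu_1\le R_d.
\end{gather}
Together with $(iii)$ this shows that $G$ is a non-bipartite Ramanujan graph.

The state $a\mapsto2\pi a/n$ is an equilibrium of the base, because the inputs from $a+j$ and $a-j$ cancel. By Lemma~\ref{lem:fib} it pulls back to an equilibrium $\theta$ of $G$. The Hessian at $\theta$ is translation invariant. Its eigenvalue on the character $\psi=(k,\chi)$ is
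\begin{gather*}
\sum_{g\in S}\cos\theta_g\,(1-\psi(g))=s+\nu_1-\tfrac12\big(\lambda(k+1,\chi)+\lambda(k-1,\chi)\big).
\end{gather*}
For $\chi\ne1$ this is positive by~\eqref{eq:new}. For $\chi=1$ and $k=\pm1$ it is positive by $(ii)$. Suppose $\chi=1$ and $k\ne0,\pm1$. Then neither of $k\pm1$ is zero, and since $n\ge5$ they do not both lie in $\{1,-1\}$. So the eigenvalue is positive by $(i)$. Thus $\theta$ is a stable pattern.
\end{proof}

\begin{Proposition}\label{prop:small}
For every $d$ with $3\le d\le34$ there is a non-bipartite $d$-regular Ramanujan graph with a stable pattern.
\end{Proposition}

\begin{proof}
For $d=3$ take the pentagonal prism of Example~\ref{ex:prism}. For the other degrees apply Lemma~\ref{lem:ring} with $s=d-\nu_0$ and the following data.
\begin{center}\small
\begin{tabular}{c|c|l|c|c|c|l}
$d$&$n$&$w_1,\dots,w_\ell$&$m$&$c$&$\nu_0$&$\nu_1,\dots,\nu_{\lfloor n/2\rfloor}$\\ \hline
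4, 5&5&2&2&0&4&$1.236,\ -3.236$\\
6, 7&9&2, 1&2&2&6&$3.411,\ -1.185,\ -3,\ -2.227$\\
8, 9&9&2, 2&2&0&8&$3.759,\ -3.064,\ -4,\ -0.695$\\
10, 11&5&4&4&0&8&$2.472,\ -6.472$\\
12, 13&6&4, 1&4&2&10&$3,\ -5,\ -6$\\
14--16&8&4, 3&4&2&14&$5.657,\ -6,\ -5.657,\ -2$\\
17, 18&8&4, 4&4&0&16&$5.657,\ -8,\ -5.657,\ 0$\\
19, 20&9&4, 4, 1&4&2&18&$6.518,\ -7.128,\ -6,\ -2.389$\\
21--23&7&6, 4&6&4&20&$5.702,\ -9.878,\ -5.824$\\
24&5&8, 1&8&2&18&$3.326,\ -12.326$\\
25--27&8&6, 5, 1&6&4&24&$7.071,\ -10,\ -7.071,\ -4$\\
28, 29&8&6, 6, 1&6&2&26&$7.071,\ -12,\ -7.071,\ -2$\\
30&8&7, 6, 1&7&4&28&$8.485,\ -12,\ -8.485,\ -4$\\
31&14&3, 4, 4, 3, 1&4&6&30&$9.592,\ -11.098,\ -5.318,\ -1.616,$\\
&&&&&&$-3.274,\ -2.286,\ -2$\\
32&8&6, 7, 1&7&4&28&$7.071,\ -14,\ -7.071,\ 0$\\
33&18&1, 4, 1, 4, 4, 1&4&6&30&$8.008,\ -14.114,\ -3,\ 3.086,\ -7.865,$\\
&&&&&&$-9,\ -0.143,\ 5.027,\ 6$\\
34&24&0, 3, 3, 1, 3, 2, 3, 1&3&6&32&$9.439,\ -13.392,\ -4.243,\ -1,\ -9.439,\ -6,$\\
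&&&&&&$-0.954,\ -1,\ 4.243,\ 7.392,\ 0.954,\ -4$
\end{tabular}
\end{center}
In every case $0\le s<m$ and $sm$ is even. The values are rounded to three decimals. Each inequality in $(i)$--$(iii)$ holds with a margin greater than $0.04$, so the rounding is harmless.
\end{proof}

These graphs are small, but the phenomenon persists in large graphs of the same degree.

\begin{Proposition}\label{prop:large}
Let $3\le d\le34$ and $\varepsilon>0$. There are infinitely many simple $d$-regular graphs with a stable pattern whose eigenvalues, apart from one copy of $d$, have modulus at most $R_d+\varepsilon$.
\end{Proposition}

\begin{proof}
We may assume that $R_d+\varepsilon<d$. Let $G$ and $\theta$ be given by Proposition~\ref{prop:small}. Take a random $r$-fold covering of $G$ and pull $\theta$ back. By Theorem~\ref{thm:cited}$(c)$ with unit weights, the eigenvalue bound holds with probability tending to one. In that case the covering is connected. For $d\le11$ all edges are acute, and Lemma~\ref{lem:braced} applies.

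For $d\ge12$ the table gives $D:=s+\nu_1\ge4$. The Hessian of the covering is $DI-W$, where $W$ is the adjacency matrix with weights $\cos(\theta_u-\theta_v)$. It preserves the pulled back functions, on which it acts as the Hessian of $G$. So it is enough to show that $W$ has norm less than $D$ on new functions. By Lemma~\ref{lem:ring}$(ii)$, the squares of the weights at each node sum to
\begin{gather*}
\sigma:=s+\tfrac12(\nu_0+\nu_2)<D.
\end{gather*}
Root the universal covering tree. Its weighted adjacency operator is $P+P^*$, where $(Pf)_v$ is the value of $f$ at the parent of $v$ times the weight of the connecting edge. Since $\|Pf\|^2\le\sigma\|f\|^2$, this operator has norm at most $2\sqrt\sigma<2\sqrt D\le D$. By Theorem~\ref{thm:cited}$(c)$, the required bound on $W$ also holds with probability tending to one.
\end{proof}

We now turn to the braced square described in the introduction.

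\begin{Definition}[the network $B_d$]
Let $d\ge4$, and write $d=2m+2+\kappa$ with $m\ge1$ and $\kappa\in\{0,1\}$. For each $k\in\Z_4$ the network $B_d$ has nodes $M_k$, $Y_k^+$, $Y_k^-$ and, if $\kappa=1$, a node $Z_k$. The inputs are as follows.
\begin{itemize}\itemsep=0pt
\item $M_k$ receives $m$ inputs from each of $M_{k-1}$, $M_{k+1}$, one from each of $Y_k^+$, $Y_k^-$, and $\kappa$ from $Z_k$.
\item $Y_k^\pm$ receives $2m$ inputs from $M_k$, $2-\kappa$ from $Y_{k\pm1}^\mp$, and $\kappa$ from each of $Y_{k-1}^\pm$, $Y_{k+1}^\pm$.
\item $Z_k$ receives $d$ inputs from $M_k$.
\end{itemize}
Every node has $d$ inputs. The network is bipartite: put $M_k$ on side $k\bmod 2$, and put $Y_k^\pm$ and $Z_k$ on the other side.
\end{Definition}

\begin{Lemma}\label{lem:base}
\begin{enumerate}\itemsep=0pt
\item[$(a)$] For some $\eta\in(0,\pi/4)$, the phases $k\pi/2$ at $M_k$ and $Z_k$, and $k\pi/2\pm\eta$ at $Y_k^\pm$, form an equilibrium of $B_d$.
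\item[$(b)$] Apart from one copy each of $d$ and $-d$, the eigenvalues of $B_d$ lie in $[-R_d,R_d]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ At $M_k$ and $Z_k$ the right side of~\eqref{eq:K} vanishes for every $\eta$. At $Y_k^\pm$ it equals
\begin{gather*}
\pm\big((2-\kappa)\cos2\eta-2m\sin\eta\big).
\end{gather*}
The bracket is positive at $\eta=0$ and negative at $\eta=\pi/4$, so it has a zero in between.

$(b)$ For $\omega\in\{\pm1,\pm i\}$ consider the functions with values $\omega^kx$, $\omega^ky_\pm$, $\omega^kz$ at $M_k$, $Y_k^\pm$, $Z_k$. On them the matrix of $B_d$ acts by the linear map $T_\omega$ given by
\begin{align*}
x'&=m(\omega+\bar\omega)x+y_++y_-+\kappa z,\\
y_\pm'&=2mx+(2-\kappa)\omega^{\pm1}y_\mp+\kappa(\omega+\bar\omega)y_\pm,\\
z'&=dx.
\end{align*}
The coordinate $z$ is omitted when $\kappa=0$. Rescaling the coordinates makes $T_\omega$ Hermitian, so its eigenvalues are real. Since $B_d$ is bipartite, $T_{-\omega}$ is similar to $-T_\omega$.

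The map $T_1$ has the eigenvalue $d$, and
\begin{gather*}
\operatorname{tr}T_1^2=4m^2+8\kappa^2+2\big(4m+(2-\kappa)^2+\kappa d\big)=d^2+4+3\kappa.
\end{gather*}
So its other eigenvalues satisfy $\lambda^2\le7<R_d^2$. This also takes care of $T_{-1}$.

The maps $T_i$ and $T_{-i}$ are complex conjugates. Hence they have the same spectrum, and this spectrum is symmetric about zero. Each of their eigenvalues therefore satisfies
\begin{gather*}
\lambda^2\le\tfrac12\operatorname{tr}T_i^2=4m+(2-\kappa)^2+\kappa d.
\end{gather*}
The right side is $2d$ for $\kappa=0$ and $3d-5$ for $\kappa=1$. Both are at most $4(d-1)$.
\end{proof}

A graph that fibers over $B_d$ has fibers of different sizes, so it is not a covering of $B_d$ and Theorem~\ref{thm:cited} does not produce it directly. We build it in stages.

\begin{Proposition}\label{prop:bip}
For every $d\ge4$ there is a bipartite $d$-regular Ramanujan graph $G$ with a fibration $G\to B_d$ such that the pullback of the equilibrium of Lemma~{\rm\ref{lem:base}} is braced. Its acute subgraph contains a cycle.
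\end{Proposition}

\begin{proof}
Take four disjoint sets $U_0,\dots,U_3$ of size $m$. Let $K$ be the complete bipartite graph with sides $U_0\cup U_2$ and $U_1\cup U_3$. There is a power of two $h$ with $2m\le h<4m$, and a Hadamard matrix of order $h$. Sign the edges of $K$ by a $2m\times2m$ submatrix of it; this submatrix has norm at most $\sqrt h$. Let $\widetilde K$ be the resulting $2$-fold covering and $V_k$ the preimage of $U_k$. Then $|V_k|=2m$, and each node of $V_k$ has $m$ neighbors in each of $V_{k-1}$ and $V_{k+1}$.

Let $E$ be the space of functions on $\widetilde K$ that sum to zero on each $V_k$. It is spanned by functions pulled back from $K$, which the adjacency matrix annihilates, and by the new functions of the covering. Hence every eigenvalue $\lambda$ of $\widetilde K$ on $E$ satisfies
\begin{gather}\label{eq:had}
\lambda^2\le h<4m.
\end{gather}

Now add eight nodes $y_k^\pm$. Join $y_k^\pm$ to every node of $V_k$, join $y_k^+$ to $y_{k+1}^-$ by $2-\kappa$ edges, and join $y_k^\pm$ to $y_{k+1}^\pm$ by $\kappa$ edges. Call the resulting bipartite graph $G_1$. Give the nodes of $V_k$ the phase of $M_k$, and give $y_k^\pm$ the phase of $Y_k^\pm$. The acute edges are those from $y_k^\pm$ to $V_k$ and those from $y_k^+$ to $y_{k+1}^-$. They form a connected spanning subgraph, which contains a cycle. All other edges span a right angle.

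Suppose first that $\kappa=0$. Then $G_1$ is $d$-regular and fibers over $B_d$. Its new functions are the elements of $E$, extended by zero, and $G_1$ acts on them as $\widetilde K$ does. By~\eqref{eq:had} the new eigenvalues satisfy $\lambda^2<2d-4<R_d^2$. It remains to remove the four double edges. Delete them and sign the remaining connected simple graph by Lemma~\ref{lem:sign}, using any of its cycles. Then restore the double edges, giving the two strands of each one opposite signs. The strands cancel in the signed adjacency matrix. So the resulting $2$-fold covering $G$ of $G_1$ is simple, and by Lemma~\ref{lem:base}$(b)$ it is Ramanujan. A double edge is a negative cycle of acute edges, so the acute subgraph of $G$ is connected.

Suppose next that $\kappa=1$. Then $G_1$ is simple. The nodes $y_k^\pm$ have degree $d$, and the nodes of $\widetilde K$ have degree $d-1$. By Theorem~\ref{thm:cited}$(b)$ there is a $d$-fold covering $G_2$ of $G_1$ whose new eigenvalues lie in $[-R_d,R_d]$. For each node $v$ of $\widetilde K$ add a node $z_v$ joined to the $d$ nodes of $G_2$ over $v$. The result $G$ is simple, bipartite and $d$-regular. It fibers over $B_d$, with $z_v$ lying over $Z_k$ for $v\in V_k$.

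The new functions of $G\to B_d$ split into two invariant subspaces. The first consists of the new functions of $G_2\to G_1$, extended by zero. On it $G$ acts as $G_2$ does, so the eigenvalues lie in $[-R_d,R_d]$. The second is parametrized by pairs $(f,g)\in E\times E$. The corresponding function equals $f(v)$ on the fiber over $v$, equals $g(v)$ at $z_v$, and vanishes over the nodes $y_k^\pm$. The adjacency matrix of $G$ acts on this subspace by
\begin{gather*}
(f,g)\mapsto(A_{\widetilde K}f+g,\ d\cdot f).
\end{gather*}
So its eigenvalues $t$ there solve $t^2-\lambda t-d=0$, where $\lambda$ is an eigenvalue of $\widetilde K$ on $E$. Both roots lie in $[-R_d,R_d]$ provided that $|\lambda|R_d\le R_d^2-d=3d-4$. This holds because $\lambda^2<2d-6$ by~\eqref{eq:had}, and
\begin{gather*}
(3d-4)^2-4(d-1)(2d-6)=d^2+8d-8>0.
\end{gather*}
By Lemma~\ref{lem:base}$(b)$, $G$ is Ramanujan. Now fix a node $v$ of $\widetilde K$. Lifting paths from $G_1$, we see that every node of $G_2$ is joined by acute edges to the fiber over $v$. The edges at the added nodes are acute, and $z_v$ ties this fiber together. So the acute subgraph of $G$ is connected.

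In both cases the pulled back state is an equilibrium by Lemma~\ref{lem:fib}, and it is braced. The preimage of an acute cycle of $G_1$ contains an acute cycle of $G$.
\end{proof}

A cruder bracing suffices if we only prescribe the eigenvalues in proportion to the degree.

\begin{Notation}
For $-1\le\beta<0<\alpha<1$ let $\mathcal E(\alpha,\beta)$ be the class of simple regular graphs, of any degree $d$, whose eigenvalues apart from one copy of $d$ lie in $[\beta d,\alpha d]$.
\end{Notation}

\begin{Proposition}\label{prop:dense}
If $2\alpha-\beta>1$, then infinitely many graphs in $\mathcal E(\alpha,\beta)$ have a stable pattern.
\end{Proposition}

\begin{proof}
Choose positive integers $p$, $q$ so that $\tau=p/(p+q)$ satisfies $(1+\beta)/2<\tau<\min(\alpha,1/2)$. Then $\tau$, $2\tau-1$ and $0$ all lie in the open interval $(\beta,\alpha)$.

For $h\ge2$ let $H$ be the following graph. For each $k\in\Z_4$ it has a set $V_k$ of $h$ nodes and one further node $x_k$. Two distinct nodes of $V_k$ are joined by $2ph$ edges. A node of $V_k$ and a node of $V_{k+1}$ are joined by $q(h-1)$ edges. The node $x_k$ is joined to each node of $V_k\cup V_{k+1}$ by $(p+q)h$ edges. Then $H$ is regular of degree $d_H=2(p+q)h^2$. The phases $k\pi/2$ on $V_k$ and $k\pi/2+\pi/4$ at $x_k$ form a braced equilibrium.

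Collapsing each $V_k$ gives a fibration of $H$ onto a network with eight nodes. The new eigenvalues all equal $-2ph=-\tau d_H/h$. As $h\to\infty$, the matrix of the base divided by $d_H$ converges to a block triangular matrix. One diagonal block is zero, and the other is the circulant with first row $(\tau,\frac{1-\tau}2,0,\frac{1-\tau}2)$. The limit has eigenvalues $1,\tau,\tau,2\tau-1,0,0,0,0$. So we may fix $h$ for which all eigenvalues of $H$ but the largest lie in $(\beta d_H,\alpha d_H)$.

It remains to make the graph simple. Let $P$ be a prime larger than all edge multiplicities of $H$, and let $e\ge1$. Replace each node by a copy of $\F_P^e\times\F_P$. For each pair of adjacent nodes, joined by $r$ edges, choose $I\subset\F_P$ with $|I|=r$. Join $(x,i)$ in one fiber to $(y,j)$ in the other when $x\cdot y+i+j\in I$. This block is $rP^e$-regular. So we obtain a simple graph $G$ of degree $P^ed_H$, which fibers over $H$ with all multiplicities multiplied by $P^e$.

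For an additive character $\psi$ of $\F_P$, the block sends the function $g(y)\psi(j)$ to
\begin{gather*}
\Big(\sum_{t\in I}\psi(t)\Big)\,\psi(-i)\sum_yg(y)\psi(-x\cdot y).
\end{gather*}
This vanishes if $\psi=1$ and $g$ sums to zero. If $\psi\ne1$, Plancherel's identity shows that the norm is multiplied by at most $rP^{e/2}$. Different characters give orthogonal images. Hence the block has norm at most $rP^{e/2}$ on functions that sum to zero. It follows that the new eigenvalues of $G$ have modulus at most $P^{e/2}d_H$, so $G\in\mathcal E(\alpha,\beta)$ for all large $e$. The same bound shows that each block is connected. Therefore the pulled back equilibrium is braced.
\end{proof}

We can now state and prove the main result.

\begin{Theorem}\label{thm:main}
\begin{enumerate}\itemsep=0pt
\item[$(1)$] Let $d\ge3$. Every non-bipartite $d$-regular Ramanujan graph is globally synchronizing if and only if $d\ge35$.
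\item[$(2)$] For every $d\ge3$ there are infinitely many bipartite $d$-regular Ramanujan graphs that are not globally synchronizing.
\item[$(3)$] Let $-1\le\beta<0<\alpha<1$. If $2\alpha-\beta<1$, then every graph in $\mathcal E(\alpha,\beta)$ is globally synchronizing. If $2\alpha-\beta>1$, then infinitely many are not.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(1)$ The nonzero Laplacian eigenvalues of a non-bipartite Ramanujan graph lie in $[d-R_d,d+R_d]$. Proposition~\ref{prop:criterion} applies when $d>3R_d$, that is, when $d^2>36(d-1)$. This holds for $d\ge35$. For $d\le34$ Proposition~\ref{prop:small} gives a counterexample.

$(2)$ Apply Proposition~\ref{prop:tower} to the hexagonal prism of Example~\ref{ex:prism} if $d=3$, and to the graph of Proposition~\ref{prop:bip} if $d\ge4$.

$(3)$ The first claim is Proposition~\ref{prop:criterion} with $a=(1-\alpha)d$ and $b=(1-\beta)d$. The second is Proposition~\ref{prop:dense}.
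\end{proof}

\begin{Corollary}
The supremum of the numbers $\alpha$ for which every graph in $\mathcal E(\alpha,-\alpha)$ is globally synchronizing equals $1/3$. No condition of the form $\lambda_2\le\alpha d$ with $\alpha>0$ on the second largest eigenvalue alone implies global synchronization.
\end{Corollary}

\begin{Remark}
Some authors call a graph globally synchronizing when every local minimum of the energy is synchronous~\cite{BKMR}. Theorem~\ref{thm:main} holds with this definition too. Indeed, stable patterns are local minima, and the proof of Proposition~\ref{prop:criterion} excludes every non-synchronous equilibrium with a positive semidefinite Hessian.
\end{Remark}

\begin{Remark}
We do not decide whether a random $d$-regular graph is globally synchronizing for $4\le d\le34$. Proposition~\ref{prop:large} shows that this cannot be deduced from Friedman's eigenvalue bound~\cite{Friedman} alone, as it is for $d\ge35$. Note also that the arbitrarily large non-bipartite examples in that proposition are only nearly Ramanujan.
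\end{Remark}

We finish by writing out two of the graphs.

\begin{Example}
The graph of degree $34$ in Proposition~\ref{prop:small} has $72$ nodes. It fibers over a ring with $24$ nodes, and each fiber is a triangle. Apart from $34$, the eigenvalues of the ring are
\begin{gather*}
2\pm3\sqrt3\pm3\sqrt2,\qquad 2\pm3\sqrt2,\qquad -1\pm6\sqrt3,\qquad 1,\qquad -2,\qquad -4,
\end{gather*}
with all choices of signs. The new eigenvalues have modulus at most $8$. The extreme values are $11.438\ldots$ and $-11.392\ldots$, while $R_{34}=11.489\ldots$. Condition $(ii)$ of Lemma~\ref{lem:ring} reads $12\sqrt3+6\sqrt2>29$, and the left side is $29.269\ldots$. In the next degree the opposite conclusion holds by an equally narrow margin, since $35^2=36\cdot34+1$.
\end{Example}

\begin{Example}
Take $d=4$ in Proposition~\ref{prop:bip}. Then $m=1$ and $\kappa=0$, and the equation $\cos2\eta=\sin\eta$ gives $\eta=\pi/6$. The twelve nodes of $B_4$ sit at the hours of a clock face. The graph $G$ has $32$ nodes: four at each of the hours $12$, $3$, $6$ and $9$, and two at each of the others. The edges between the four large clusters span right angles and contribute nothing to the Hessian. The remaining edges join consecutive hours and make the pattern stable.
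\end{Example}

\end{document}
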